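# The Exact Domain of the Collapse from Thin Concurrent Games to Generalized Species

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clairambault, Olimpieri and Paquet constructed a cartesian closed pseudofunctor from thin concurrent games to generalized species of structures. It is defined on strategies that are winning and visible. We determine exactly how far it can be extended.

We first replace visibility by a weaker condition, *schedulability*, adapted from a criterion of Melliès and Mimram, and obtain a cartesian closed pseudofunctor with a strictly larger image. We then prove that this domain is optimal: no pseudofunctor, however it acts on the additional strategies, extends the collapse to a cartesian closed class containing a strategy outside it. At simple types, pure $\lambda$-terms detect every failure of schedulability. Deciding whether a finite configuration is schedulable is coNP-complete.

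## 1. Introduction

A concurrent strategy records which moves a program plays and how they depend on one another. A generalized species [FGHW08] records only the completed executions and their symmetries. The main theorem of Clairambault, Olimpieri and Paquet [COP25] says that erasing the dependencies gives a cartesian closed pseudofunctor
$$\|-\| : \mathbf{Wis}_! \longrightarrow \mathbf{Esp}, \tag{1.1}$$
the *collapse*. Its source consists of the thin strategies [CCW19] that are *winning* and *visible*. It sits inside the cartesian closed bicategory $\mathbf{Neg}_!$ of all negative thin strategies between the same objects.

In this paper we define an intermediate bicategory $\mathbf{Sch}_!$ and prove that, for every cartesian closed, locally full sub-bicategory $\mathbf{Wis}_!\subseteq\mathcal C\subseteq\mathbf{Neg}_!$,
$$\text{(1.1) extends to a pseudofunctor } \mathcal C\to\mathbf{Esp}\quad\Longleftrightarrow\quad \mathcal C\subseteq\mathbf{Sch}_!. \tag{1.2}$$

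### 1.1. Deadlocks and visibility

Two strategies may agree on a set of moves but require them in incompatible orders. Such a deadlock is invisible to a static model, and it obstructs functoriality, as observed in [BDER97]. For unrestricted strategies one therefore gets oplax functors. This is the case in [COP25, §5], and in the recent treatment of more general symmetries by Paquet and Winskel [PW26].

In thin concurrent games the usual remedy is visibility, since visible strategies never deadlock [CCPW18, CC24]. Winning, which comes from [Mel05], ensures that a completed interaction is also complete on the hidden interface. Both are used in [COP25] as sufficient conditions. By (1.2) and Theorem 6.2, winning is necessary and visibility is not.

### 1.2. Scheduling criteria

The idea behind our replacement for visibility is due to Melliès and Mimram [MM07]. They ask that a strategy tolerate either order of execution at each tensor of a linear logic formula. For their deterministic strategies, without symmetry, this suffices for a functor to closure operators. Related directed acyclicity conditions define the proof nets of pomset logic [Ret97], and characterize causal consistency of higher-order processes [SK24].

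We adapt the criterion to nondeterministic strategies with replication and symmetry, by scheduling each configuration separately. Our main contribution is the converse, the left-to-right implication in (1.2).

### 1.3. Outline of the paper and key contributions

**Extending the collapse.** Section 2 recalls the two models and states the results that we import. Section 3 develops the combinatorics of schedules. Section 4 constructs the cartesian closed pseudofunctor $\mathbf{Sch}_!\to\mathbf{Esp}$ (Theorem 4.4).

**Optimality.** Section 5 builds visible winning tests on arbitrary strict boards, and uses them to complete the proof of (1.2) (Theorem 5.6).

**Simple types.** Section 6 shows that at simple types the schedulable strategies form the greatest cartesian closed class on which the collapse preserves composition, even among classes that do not contain the visible strategies (Theorem 6.1). It also exhibits a species that no visible strategy produces (Theorem 6.2), and determines the complexity of the criterion (Theorem 6.3).

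## 2. Games, Strategies and Species

We use the definitions of [COP25], which we summarize here.

### 2.1. Boards and thin strategies

An **event structure** is a countable poset in which each history $[e]=\{e'\mid e'\le e\}$ is finite, with an irreflexive, symmetric conflict relation that is inherited upwards. Its **configurations** are the finite, down-closed, conflict-free sets. An **isomorphism family** is a groupoid of bijections between configurations, called **symmetries**. It is closed under restriction, and each symmetry extends to any configuration containing its domain.

An **arena** is an event structure of positive and negative *moves*, ordered as a forest in which polarities alternate. It has a polarity-preserving isomorphism family, with two subfamilies of *positive* and *negative* symmetries such that:

- **(G1)** a symmetry that is both positive and negative is an identity;
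- **(G2)** a symmetry extending a positive one by positive moves is positive, and likewise for negative ones.

A **strategy** on an arena is an event structure $\sigma$ with an isomorphism family and a display map $\partial$ to the arena. This map preserves configurations and symmetries, is injective on each configuration, and satisfies three conditions.

- *Receptivity:* every extension of $\partial x$ by a negative move lifts uniquely to $x$, and every extension of $\partial\varphi$ by a pair of negative moves lifts uniquely to $\varphi$.
- *Courtesy:* if $t$ covers $s$, and $s$ is positive or $t$ is negative, then $\partial t$ covers $\partial s$.
- *Thinness:* a symmetry with positive display is an identity.

A strategy is **negative** if its minimal events are negative. A configuration is **$+$-covered** if its maximal events are positive. We write $\mathscr C^+(\sigma)$ for the poset of these configurations.

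A **board** is an arena with a symmetry-invariant payoff $\kappa\in\{-1,0,1\}$ on configurations, in which minimal conflicts relate moves of equal polarity. It is **strict** if its minimal moves are negative and pairwise in conflict, and $\kappa(\emptyset)=1$. The configurations of payoff $0$ form a groupoid $\mathscr G(A)$.

A configuration of $!A$ is a family $(a_i)_{i\in I}$ of nonempty configurations, with $I\subseteq\mathbb N$ finite. Its payoff is $\bigotimes_i\kappa(a_i)$. This tensor is $-1$ if some factor is $-1$, is $0$ if all factors are $0$, and is $1$ otherwise. It is associative and monotone. The board $A\vdash B$ puts $A$, with polarities reversed, beside $B$, and has payoff $-(\kappa_A\otimes-\kappa_B)$.

For a strategy $\sigma$ on $!A\vdash B$, write $\partial x=l(x)\vdash r(x)$. It is **winning** if each $x\in\mathscr C^+(\sigma)$ has nonnegative payoff, or equivalently
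$$\kappa_{!A}(l(x))\le\kappa_B(r(x)). \tag{2.1}$$
We call $x\in\mathscr C^+(\sigma)$ a **witness** if it has payoff $0$, meaning that both sides of (2.1) vanish. Witnesses and their symmetries form a groupoid $\mathcal W(\sigma)$.

### 2.2. The bicategory $\mathbf{Neg}_!$

The objects of $\mathbf{Neg}_!$ are the strict boards. A morphism $\sigma:A\to B$ is a negative strategy on $!A\vdash B$. A 2-cell is a rigid, symmetry-preserving map that commutes with displays up to positive symmetry. Composition is Kleisli composition, $\tau\circ\sigma=\tau\odot\sigma^!$.

An **interaction** of $\sigma:A\to B$ and $\tau:B\to C$ consists of:

- a nonempty $y\in\mathscr C^+(\tau)$, with $l(y)=(b_i)_{i\in I}$;
- for each $i\in I$, some $x_i\in\mathscr C^+(\sigma)$ and a symmetry $\theta_i:r(x_i)\cong b_i$.

Its **graph** is the union of the strict orders of $y$ and the $x_i$, glued along the $\theta_i$. It is **deadlock-free** if this graph is acyclic, and **matching** if all $\theta_i$ are identities. An isomorphism of interactions consists of a symmetry $y\cong y'$, inducing a bijection $\varpi:I\cong I'$, and symmetries $x_i\cong x'_{\varpi(i)}$, all commuting with the gluing.

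We import the following facts.

- **(F1)** The nonempty elements of $\mathscr C^+(\tau\circ\sigma)$ are order-isomorphic to the matching deadlock-free interactions, ordered componentwise. We write them $y\odot(x_i)_i$. Their events are the vertices of the graph outside $B$, ordered by reachability. Their displays are $\bigsqcup_i l(x_i)\vdash r(y)$, and their symmetries are the isomorphisms of interactions. See [COP25, §§4.2, 5.3] and [Cla24, Propositions 6.2.1, 7.3.1].
- **(F2)** Every deadlock-free interaction is canonically isomorphic to a matching one. A horizontal composite of 2-cells acts componentwise on interactions and then applies this isomorphism. See [COP25, §5.3] and [Cla24, Proposition 7.4.4].
- **(F3)** $\mathbf{Neg}_!$ is a cartesian closed bicategory, with terminal object the empty board $\top$. The associator rebrackets $z\odot(y_i\odot(x_{ik})_k)_i$ as $(z\odot(y_i)_i)\odot(x_{ik})_{ik}$, and the unitors erase copycat components, with the evident renaming of copy indices. On nonempty configurations, pairing and currying change only the display.
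- **(F4)** On an arena with only identity symmetries, an order-isomorphism $\mathscr C^+(\sigma)\cong\mathscr C^+(\tau)$ that preserves displays comes from an isomorphism $\sigma\cong\tau$ [COP25, §4.1].

The cartesian closed structure in (F3) is due to Paquet [Paq20]. We use the presentation in [COP25, §§7.2, 7.5], whose constructions require only negativity.

By a **cartesian closed sub-bicategory** we mean a locally full sub-bicategory closed under this chosen structure.

### 2.3. Causal trees

All our trees are finite and rooted, with alternating polarities. We write $j(v)$ for the parent of $v$. A node counts among its own ancestors and descendants.

**Definition 2.1.** A **causal tree** is a tree with negative root, together with a partial order $\le$ containing the tree order, such that $u=j(v)$ whenever $v$ covers $u$ and either $u$ is positive or $v$ is negative.

For a negative node $a$ other than the root, this gives
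$$u<a\iff u\le j(a). \tag{2.2}$$
In particular, distinct negative siblings are incomparable. The definition also makes positive leaves maximal.

Every nonempty configuration of a morphism $A\to B$ is a causal tree. It has a least event, because the strategy is negative and $B$ is strict. We attach the minimal moves of $!A$ to this root, and take the other parents from the arena.

A **grounded causal chain** (gcc) is a chain of covering pairs starting at the root. A causal tree is **visible** if every gcc is closed under taking parents. A strategy is visible if all its nonempty configurations are, and $\mathbf{Wis}_!$ consists of the visible winning strategies. In a visible tree, by considering a gcc through $u$ that ends at $v$, we get:
$$\text{if } u\le v, \text{ then } u \text{ is comparable with every ancestor of } v. \tag{2.3}$$

### 2.4. Generalized species

For a groupoid $X$, let $\mathbf{Fam}(X)$ be the groupoid of families indexed by finite subsets of $\mathbb N$. We use it in place of the equivalent groupoid $\mathbf{Sym}(X)$ of lists. A **species** $X\to Y$ is then a functor $\mathbf{Fam}(X)^{\mathrm{op}}\times Y\to\mathbf{Set}$. Species are the morphisms of $\mathbf{Esp}$, and compose by
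$$(\beta\circ\alpha)(\vec a,c)=\int^{(b_i)_i}\beta((b_i)_i,c)\times\int^{(\vec a_i)_i}\prod_i\alpha(\vec a_i,b_i)\times\mathbf{Fam}(X)\Big[\vec a,\bigsqcup_i\vec a_i\Big]. \tag{2.4}$$

A groupoid $\mathcal W$ with functors $l:\mathcal W\to\mathbf{Fam}(X)$ and $r:\mathcal W\to Y$ presents the species
$$\mathrm{Sp}(\mathcal W)(\vec a,b)=\int^{x\in\mathcal W}\mathbf{Fam}(X)[\vec a,l(x)]\times Y[r(x),b].$$
(See [CF24] for the related passage from thin spans to distributors.) Write $[x]$ for the class of $(\mathrm{id},x,\mathrm{id})$. These elements generate the species, and its orbits correspond to the connected components of $\mathcal W$.

A functor commuting with $l$ and $r$ up to given natural isomorphisms induces a map of species. If the functor is fully faithful, this map is the inclusion of the orbits of the components that it meets.

## 3. Schedules

In this section we define schedulability, compare it with visibility, and prove the lemma that rules out deadlocks.

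### 3.1. Schedulable causal trees

Let $\epsilon$ be a polarity. An **$\epsilon$-schedule** $\pi$ of a tree chooses a linear order on each set of siblings of polarity $\epsilon$. Write $u\lhd_\pi v$ when $u$ descends from a sibling of $v$ that precedes $v$. This relation is irreflexive and transitive. It says that each subtree must be finished before the next one starts.

**Definition 3.1.** A causal tree is **schedulable** if ${<}\cup{\lhd_\pi}$ is acyclic for every negative schedule $\pi$.

For example, let $a,b$ be negative siblings, and suppose a child $p$ of $a$ waits for $b$. Scheduling $a$ first produces the cycle $b<p\lhd_\pi b$.

In general, a causal tree is unschedulable exactly when some negative schedule admits a **knot**
$$a_1\le u_1\lhd_\pi a_2\le u_2\lhd_\pi\cdots\lhd_\pi a_n\le u_n\lhd_\pi a_1,\qquad n\ge1.$$
Indices are read modulo $n$. The $a_i$ are negative and are not the root.

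**Lemma 3.2.** *In a shortest knot for $\pi$, the $a_i$ are distinct and $a_i\not<a_{i+1}$. The $u_i$ can be chosen positive.*

*Proof.* A repetition among the $a_i$ yields a shorter knot. If $a_i<a_{i+1}$, then $n>1$ and we can delete $u_i$ and $a_{i+1}$. If $a_i=u_i$, then $n>1$ and we can delete both, by transitivity of $\lhd_\pi$. Hence $a_i<u_i$.

Suppose $u_i$ is negative. Then $a_i\le j(u_i)$ by (2.2). The node $u_i$ is not a sibling of $a_{i+1}$, since that would give $a_i<a_{i+1}$. So $j(u_i)\lhd_\pi a_{i+1}$, and we replace $u_i$ by $j(u_i)$. ∎

**Proposition 3.3.** *Visible causal trees are schedulable.*

*Proof.* Suppose there is a knot, and take a shortest one. Let $b_{i+1}$ be the earlier sibling of $a_{i+1}$ from which $u_i$ descends. By (2.3), it is comparable with $a_i$.

If $a_i<b_{i+1}$, then (2.2) gives $a_i<a_{i+1}$, contrary to Lemma 3.2. So $b_{i+1}\le a_i$, and (2.2) gives $j(a_{i+1})\le j(a_i)$. Going round the knot, all the $a_i$ have the same parent. The comparable siblings $b_{i+1}$ and $a_i$ are then equal. Thus $a_i$ precedes $a_{i+1}$ in one linear order for every $i$, which is impossible. ∎

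### 3.2. Duality

The next lemma is the analogue for trees of the absence of deadlocks in [MM07].

**Lemma 3.4.** *Let $R$ be a finite directed graph containing disjoint trees $T_1,\dots,T_k$, with edges directed away from their roots. Let $S_1,\dots,S_k$ be disjoint finite directed graphs, where $S_i$ contains $T_i$ and shares no other vertex with $R$. Fix a polarity $\epsilon$, and assume:*

1. *$R\cup\bigcup_i{\lhd_{\pi_i}}$ is acyclic for all $\epsilon$-schedules $\pi_i$ of the $T_i$;*
2. *$S_i\cup{\lhd_\pi}$ is acyclic for every schedule $\pi$ of $T_i$ of the opposite polarity.*

*Then $R\cup\bigcup_iS_i$ is acyclic.*

*Proof.* We use induction on the total size of the trees. For $k=0$ the conclusion is (1).

Suppose $k\ge2$. For any $\epsilon$-schedules $\pi_2,\dots,\pi_k$, the induction hypothesis for $T_1$ shows that $R\cup S_1\cup\bigcup_{i\ge2}{\lhd_{\pi_i}}$ is acyclic. So we may apply the induction hypothesis to $R\cup S_1$ and $T_2,\dots,T_k$.

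Suppose $k=1$, and drop the index. The statement is now symmetric in $R$ and $S$, so we may assume that the root of $T$ has polarity $\epsilon$. Since $S$ is acyclic, we may replace it by its reachability relation restricted to $T$. Let $T'_1,\dots,T'_m$ be the subtrees at the children $c_1,\dots,c_m$ of the root.

No edge of $S$ enters the root. An edge leaving the root can be replaced by a path in $T\subseteq R$. No edge of $S$ goes from $u\in T'_i$ to $v\in T'_{i'}$ with $i\ne i'$: otherwise, scheduling $c_{i'}$ before $c_i$ gives $v\lhd_\pi c_i$, and a cycle contradicting (2).

It therefore suffices to show that $R$ together with the restrictions $S|_{T'_i}$ is acyclic. Any $\epsilon$-schedules of the $T'_i$ together form one of $T$, and any opposite schedule of $T'_i$ extends to $T$. So the induction hypothesis applies. ∎

## 4. A Cartesian Closed Pseudofunctor on Schedulable Strategies

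We first describe the collapse of arbitrary winning strategies, and then show that it preserves composition of schedulable ones.

### 4.1. The collapse of winning strategies

Set $\|A\|=\mathscr G(A)$ and $\|\sigma\|=\mathrm{Sp}(\mathcal W(\sigma))$. A 2-cell acts through the functor that it induces on witnesses.

On $\mathbf{Wis}_!$ this is the collapse (1.1). Indeed, every symmetry out of $\partial x$ is uniquely the display of a symmetry out of $x$ followed by a positive symmetry [COP25, §5.1; Cla24, Lemma 7.2.6]. So each element of $\|\sigma\|$ has exactly one representative with a positive symmetry, and these representatives are the positive witnesses of [COP25].

Let $\mathcal I(\sigma,\tau)$ be the groupoid of interactions whose components are all witnesses. Equip it with the functors $\bigsqcup_i l(x_i)$ and $r(y)$.

**Proposition 4.1.** *If $\sigma:A\to B$ and $\tau:B\to C$ are winning, so is $\tau\circ\sigma$. There are injective compositors*
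$$\gamma_{\sigma,\tau}:\|\tau\circ\sigma\|\Longrightarrow\|\tau\|\circ\|\sigma\|$$
*making the collapse an oplax functor on winning strategies, with invertible unitors. Moreover, $\gamma_{\sigma,\tau}$ is invertible if and only if every interaction in $\mathcal I(\sigma,\tau)$ is deadlock-free.*

*Proof.* For $y\odot(x_i)_i\in\mathscr C^+(\tau\circ\sigma)$, monotonicity of $\otimes$ gives
$$\bigotimes_i\kappa_{!A}(l(x_i))\le\bigotimes_i\kappa_B(r(x_i))\le\kappa_C(r(y)).$$
So $\tau\circ\sigma$ is winning. If the two ends vanish, then every factor vanishes, so $y$ and all the $x_i$ are witnesses. By (F1), $\mathcal W(\tau\circ\sigma)$ is therefore a full subgroupoid of $\mathcal I(\sigma,\tau)$. Isomorphic interactions have isomorphic graphs, so by (F2) it meets exactly the deadlock-free components.

Substitute $\|\sigma\|$ and $\|\tau\|$ in (2.4). The density formula eliminates the coends over $(b_i)_i$ and $(\vec a_i)_i$, and leaves
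$$\int^{y}\mathscr G(C)[r(y),c]\times\int^{(x_i)_i}\prod_i\mathscr G(B)[r(x_i),l(y)_i]\times\mathbf{Fam}(\mathscr G(A))\Big[\vec a,\bigsqcup_i l(x_i)\Big].$$
This is $\mathrm{Sp}(\mathcal I(\sigma,\tau))(\vec a,c)$. Define $\gamma_{\sigma,\tau}$ by the inclusion of groupoids. It sends $[y\odot(x_i)_i]$ to the class of $([y],([x_i])_i)$, as does the compositor of [COP25]. Injectivity and the criterion for invertibility follow from Section 2.4.

For naturality, let $f:\sigma\Rightarrow\sigma'$ and $g:\tau\Rightarrow\tau'$. Their componentwise action on interactions induces $\|g\|\circ\|f\|$. By (F2), $g\circ f$ differs from this action by an isomorphism of interactions, which is absorbed by the coend.

For units, the witnesses of the identity on $A$ are the copycat configurations, with displays $(a)\vdash a$. They form a groupoid isomorphic to $\mathscr G(A)$, which presents the identity species.

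It suffices to check coherence on generators. By (F3), both sides of the associativity axiom send $[z\odot(y_i\odot(x_{ik})_k)_i]$ to the class of $(([z],([y_i])_i),([x_{ik}])_{ik})$. Both use the renaming $\langle i,\langle k,m\rangle\rangle\mapsto\langle\langle i,k\rangle,m\rangle$. Both sides of each unit axiom erase the copycat components and their singleton indices. ∎

### 4.2. The bicategory $\mathbf{Sch}_!$

**Definition 4.2.** A morphism of $\mathbf{Neg}_!$ belongs to $\mathbf{Sch}_!$ if it is winning and all its witnesses are schedulable.

This class is closed under isomorphism, and contains $\mathbf{Wis}_!$ by Proposition 3.3.

**Proposition 4.3.** *If $\sigma:A\to B$ and $\tau:B\to C$ belong to $\mathbf{Sch}_!$, then every interaction in $\mathcal I(\sigma,\tau)$ is deadlock-free, and $\tau\circ\sigma$ belongs to $\mathbf{Sch}_!$.*

*Proof.* Take such an interaction $(y,(x_i)_i,(\theta_i)_i)$, with $l(y)=(b_i)_i$. In $y$ and in each $x_i$, a set of negative siblings lies, with all its descendants, in just one of the boards. Choose orders $\pi_C$ on the negative siblings of $y$ in $C$, and $\pi_{A,i}$ on those of $x_i$ in $!A$. Set
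$$R={<_y}\cup{\lhd_{\pi_C}},\qquad S_i={<_{x_i}}\cup{\lhd_{\pi_{A,i}}}.$$
These graphs share the trees $b_i$, to which we give the polarities of $B$.

Positive schedules of all the $b_i$ complete $\pi_C$ to a negative schedule of $y$. A negative schedule of $b_i$ completes $\pi_{A,i}$ to one of $x_i$. So Lemma 3.4 applies with $\epsilon=+$, and $R\cup\bigcup_iS_i$ is acyclic. In particular the interaction is deadlock-free.

By Proposition 4.1, $\tau\circ\sigma$ is winning and each of its witnesses is such an interaction. A negative schedule of that witness is precisely a choice of $\pi_C$ and of the $\pi_{A,i}$. By (F1), a knot would give a cycle in $R\cup\bigcup_iS_i$. ∎

**Theorem 4.4.** *$\mathbf{Sch}_!$ is a cartesian closed sub-bicategory of $\mathbf{Neg}_!$, and (1.1) extends to a cartesian closed pseudofunctor $\|-\|:\mathbf{Sch}_!\to\mathbf{Esp}$.*

*Proof.* Identities, terminal maps, projections and evaluations lie in $\mathbf{Wis}_!\subseteq\mathbf{Sch}_!$. Composition is covered by Proposition 4.3. Pairing and currying preserve the causal tree of each nonempty configuration. They also preserve its payoff, by associativity of $\otimes$ in the case of currying. This proves the first assertion.

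Propositions 4.1 and 4.3 give the pseudofunctor. To be cartesian closed, it must preserve the terminal object, and its comparison maps
$$\|A\mathbin{\&}B\|\to\|A\|\mathbin{\&}\|B\|,\qquad\|A\Rightarrow B\|\to(\|A\|\Rightarrow\|B\|)$$
must be equivalences. These maps are built from the images of projections and evaluations, so they are the same as for (1.1). The required properties are thus those proved in [COP25, §7.6]. ∎

## 5. Optimality

We now turn a bad schedule into a test. The test has to be a thin, visible and winning strategy, although the symmetries and payoff of the board under test are arbitrary.

### 5.1. Probes

For a tree $w$ with negative root, write $w^+$ and $w^-$ for its positive and negative nodes. A **probe** $d$ assigns a node $d(a)\in w^+$ to each $a\in w^-$ other than the root. We require that the edges $d(a)\to a$, together with the edges $j(p)\to p$ for $p\in w^+$, form a tree $w_d$ in which each $j(a)$ is an ancestor of $a$.

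A causal tree on $w$ is **blocked** by $d$ if adding the edges $d(a)\to a$ to its strict order creates a cycle. The parent function $j$ is a probe, and it blocks nothing.

**Lemma 5.1.** *Every unschedulable causal tree is blocked by some probe.*

*Proof.* Take a knot with distinct $a_i$ and positive $u_i$. Set $d(a_{i+1})=u_i$, and $d(a)=j(a)$ elsewhere. The knot supplies the cycle, so it remains to show that $d$ is a probe.

All edges of $w_d$ point forwards in a depth-first traversal of $w$ that respects the schedule. Each node other than the root has one incoming edge, so $w_d$ is a tree. An edge ending at a proper $w$-descendant of a node $p$ starts at a $w$-descendant of $p$. Hence the path in $w_d$ from the root to $a$ passes through $j(a)$. ∎

### 5.2. From causal trees to thin strategies

Let $B$ and $D$ be strict boards, where $D$ has a single minimal move $*$. Let $q$ be a causal tree on a configuration of $!B\vdash D$. Below, $[m]_q$ is the history of $m$ in $q$, and polarities are those of $!B\vdash D$.

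We define a strategy $\langle q\rangle$ with three kinds of events.

- The root $*$ is displayed to itself.
- A pair $(m,\theta)$, with $m\in q$ positive and $\theta$ a negative symmetry with domain $[m]_q$, is displayed to $\theta(m)$. We call $m$ its *label*.
- A pair $(e,n)$, with $e=(m,\theta)$ and $n$ a child of $\theta(m)$ such that $\theta([m]_q)\cup\{n\}$ is a configuration, is displayed to $n$.

Let $\theta$ be a negative symmetry whose domain is down-closed in $q$. On this domain define
$$\iota_\theta(*)=*,\qquad\iota_\theta(m)=(m,\theta|_{[m]_q}),\qquad\iota_\theta(n)=(\iota_\theta(j(n)),\theta(n)),$$
for $m$ positive and $n\neq *$ negative. Then $\partial\iota_\theta=\theta$.

Order the events by the histories $[*]=\{*\}$, $[(m,\theta)]=\iota_\theta([m]_q)$ and $[(e,n)]=[e]\cup\{(e,n)\}$. By (2.2), $[\iota_\theta(u)]=\iota_\theta([u]_q)$ for every $u$. So this is a partial order, and each $\iota_\theta$ is an order-embedding with down-closed image.

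Two distinct events **clash** if their displays are equal or in conflict, or if both are positive and their symmetries disagree at some node. Put $e$ and $e'$ in conflict when $[e]\cup[e']$ contains a clash. No single history contains a clash. We therefore have an event structure, whose configurations are the finite down-closed sets without clashes.

If $z$ is a configuration and $\psi$ is a negative symmetry with domain $\partial z$, set
$$\psi\cdot *=*,\qquad\psi\cdot(m,\theta)=(m,\psi\theta),\qquad\psi\cdot(e,n)=(\psi\cdot e,\psi(n)).$$
This preserves histories and the absence of clashes. It is thus a bijection from $z$ to a configuration, with display $\psi$. We take these bijections as the symmetries.

**Lemma 5.2.** *$\langle q\rangle$ is a morphism $B\to D$ of $\mathbf{Neg}_!$. It is visible if $q$ is.*

*Proof.* The axioms of an isomorphism family are inherited from the negative symmetries. The display of each history is a configuration. The absence of clashes then shows that $\partial$ maps configurations injectively onto configurations.

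Suppose a negative move $n\ne*$ extends $\partial z$. Its parent is $\partial e$ for a unique $e\in z$, and $(e,n)$ is its unique lift. The move $*$ has a unique lift too. By (G2), extending a negative symmetry by negative moves gives a negative symmetry, so receptivity also holds for symmetries. Thinness follows from (G1).

Each covering pair is either the image of a covering pair of $q$, or has the form $e<(e,n)$. This gives courtesy. Each gcc is the image of a gcc of $q$, possibly followed by a child of its last event. This gives the last assertion. ∎

### 5.3. Winning tests

A **marked board** is a finite tree $D$ with negative root, no conflicts and only identity symmetries, in which one child $\checkmark$ of the root is a distinguished leaf. Its payoff is $0$ on the full configuration, also written $D$, and $1$ on all others. It is a strict board.

Fix a strict board $B$ and a configuration $w$ with $w^+\ne\emptyset$ and $\kappa_B(w)\le0$. The sets $w^\pm$ refer to the polarities of $B$, which are reversed in $!B\vdash D$. Write $(w)$ for $w$ placed at copy index $0$.

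**Definition 5.3.** A **template** from $w$ to a marked board $D$ is a causal tree $q$ on $(w)\vdash D$ such that:

- **(T1)** $q$ is visible and its maximal nodes are positive;
- **(T2)** every node of $w^+$ lies below $\checkmark$;
- **(T3)** every node of $w^-$ is the only cover of some negative move of $D$.

**Lemma 5.4.** *Let $q$ be a template.*

1. *The $y\in\mathscr C^+(\langle q\rangle)$ with $r(y)=D$ are the sets $\iota_\theta(q)$, for $\theta$ a negative symmetry with domain $q$. The event labelled $\checkmark$ determines $\theta$.*
2. *$\langle q\rangle$ belongs to $\mathbf{Wis}_!$.*
3. *If $\kappa_B(w)=-1$, then $\|\langle q\rangle\|$ is empty. If $\kappa_B(w)=0$, it is the representable species at $((w),D)$.*

*Proof.* We first note that two negative symmetries $\theta,\theta'$ with the same domain are equal if they agree on negative moves. Otherwise, restrict them to the history, in the arena, of a minimal move where they differ. Then $\theta'\theta^{-1}$ is negative and extends an identity by a positive move. By (G2) and (G1) it is an identity, a contradiction.

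(1) Each $\iota_\theta(q)$ is a $+$-covered configuration, by (T1). Conversely, let $y$ be $+$-covered with $r(y)=D$. Symmetries fix $D$ pointwise, so every positive move of $D$ labels an event of $y$. Every negative event of $y$ has a cover in $y$, so by (T3) every node of $w^-$ labels one too. As there are no clashes, $y$ has exactly one event $(m,\theta_m)$ for each positive $m\in q$, and the $\theta_m$ agree on overlaps.

Extend $\theta_\checkmark$ to a negative symmetry $\theta$ on $q$. By (T2), each negative node of $q$ lies in $D$ or in $[\checkmark]_q$. The initial observation shows that $\theta$ is unique and restricts to every $\theta_m$. Since $y$ is the union of the histories of its positive events, $y=\iota_\theta(q)$.

(2) Visibility follows from Lemma 5.2. Let $y$ be $+$-covered. If $r(y)\ne D$, then the right side of (2.1) is $1$. Otherwise $l(y)$ is symmetric to $(w)$ by (1), and has payoff at most $0$.

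(3) If $\kappa_B(w)=-1$, there are no witnesses. If $\kappa_B(w)=0$, the witnesses are the $\iota_\theta(q)$. Since $\psi\cdot\iota_\theta(q)=\iota_{\psi\theta}(q)$, there is exactly one symmetry between any two of them. So $\mathcal W(\langle q\rangle)$ is equivalent to a point. ∎

We use two kinds of templates.

**The test of a probe.** Let $C_w$ be the marked board whose root $*$ has the child $\checkmark$, and a child $\mathsf{ask}_a$ for each $a\in w^-$ other than the root $a_0$. Each $\mathsf{ask}_a$ has one child $\mathsf{go}_a$. For a probe $d$, order $(w)\vdash C_w$ by
$$*<a_0,\qquad j(p)<p<\checkmark\quad(p\in w^+),\qquad d(a)<\mathsf{ask}_a<\mathsf{go}_a<a.$$
Apart from $*$ and $\checkmark$, this order is a subdivision of $w_d$. A gcc is therefore a path in a tree, possibly followed by $\checkmark$, and it is closed under parents because $d$ is a probe. The other conditions hold by construction, so we have a template. Write $\tau_d:B\to C_w$ for its strategy and $y_d$ for the image of $\iota_{\mathrm{id}}$.

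**Lemma 5.5.** *Let $\sigma:\top\to B$ be any morphism of $\mathbf{Neg}_!$. Then $\tau_d\circ\sigma$ belongs to $\mathbf{Wis}_!$. If $x\in\mathscr C^+(\sigma)$ has $r(x)=w$, then its matching interaction with $y_d$ is deadlock-free exactly when $d$ does not block $x$.*

*Proof.* Every morphism $\top\to C_w$ is winning, as payoffs in $C_w$ are nonnegative. It is also visible: positive moves are children of the root, and in a gcc each other non-root move follows its parent. The second assertion holds because the order of $y_d$ restricts on $w$ to that of $w_d$. ∎

**The copying test.** Let $D_w$ be a copy $\bar w$ of the tree $w$, with an extra child $\checkmark$ of the root, regarded as a marked board. Order $(w)\vdash D_w$ by the tree order together with
$$\bar a<a\quad(a\in w^-),\qquad p<\bar p\ \text{ and }\ p<\checkmark\quad(p\in w^+).$$
A gcc follows one branch of $w$ and its copy, and may end with $\checkmark$. The only cover of $\bar a$ is $a$. So this too is a template. Write $\rho:B\to D_w$ for its strategy.

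### 5.4. No further extension

The tests $\tau_d$ and $\tau_j$ have isomorphic species, yet they treat a blocked witness differently. Counting witnesses does not give a contradiction, since there may be infinitely many. We instead construct an automorphism that only one of the two tests can observe.

**Theorem 5.6.** *Let $\mathcal C$ be a cartesian closed sub-bicategory of $\mathbf{Neg}_!$ containing $\mathbf{Wis}_!$. The following are equivalent:*

1. *$\mathcal C\subseteq\mathbf{Sch}_!$;*
2. *(1.1) extends to a cartesian closed pseudofunctor $\mathcal C\to\mathbf{Esp}$;*
3. *some pseudofunctor $F:\mathcal C\to\mathbf{Esp}$ agrees with (1.1) on the objects, morphisms and 2-cells of $\mathbf{Wis}_!$.*

*Proof.* Theorem 4.4 gives (1)⇒(2), and (2)⇒(3) is immediate. Assume (3).

A morphism of $\mathcal C$ can be curried into one with source $\top$, and recovered from it up to isomorphism by the cartesian closed operations. Since $\mathbf{Sch}_!$ is closed under these operations, it suffices to consider $\sigma:\top\to B$ in $\mathcal C$.

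*Step 1: $\sigma$ is winning.* Otherwise some $x\in\mathscr C^+(\sigma)$ has display $w$ with $\kappa_B(w)=-1$. It is nonempty, so $w^+\neq\emptyset$. By Lemma 5.5, $\tau_j\circ\sigma$ lies in $\mathbf{Wis}_!$ and has the witness $y_j\odot(x)$. But
$$\|\tau_j\circ\sigma\|=F(\tau_j\circ\sigma)\cong\|\tau_j\|\circ F\sigma$$
is empty by Lemma 5.4(3). This is a contradiction.

Suppose now that $\sigma$ has an unschedulable witness $x$. Let $w=r(x)$ and $D=D_w$, and let $\rho:B\to D$ be the copying test, with template $q$.

*Step 2: isolating the witness.* Let $y=\iota_{\mathrm{id}}(q)$. Its order restricts on $w$ to the tree order, so $z=y\odot(x)$ is a witness of $\rho\circ\sigma$. If $a\le p$ in $x$, with $a$ negative and $p$ positive, then $\bar a\le\bar p$ in $z$. By Lemma 3.2, some knot of $x$ thus gives a knot of $z$. So $z$ is unschedulable.

Let $s$ be the event of $z$ displayed to $\checkmark$. We claim that $z$ is the only witness containing $s$. By Lemma 5.4(1), any such witness has the form $y'\odot(x')$ with $y'=\iota_\theta(q)$. The history $[s]$ is $+$-covered, so (F1) gives
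$$[s]=y_0\odot(x_0),\qquad y_0\subseteq y\cap y',\qquad x_0\subseteq x\cap x'.$$
Since $y_0$ contains an event labelled $\checkmark$, we get $y'=y$. By (T2), $x_0$ contains every positive event of $x$ and of $x'$. Both are $+$-covered, so $x=x_0=x'$. This proves the claim.

*Step 3: an automorphism.* In $\rho$, replace each event labelled $\checkmark$ by two conflicting copies, tagged $0$ and $1$, and let symmetries preserve tags. These events are positive and maximal, so the result $\rho'$ is still in $\mathbf{Wis}_!$. Put $\nu=\rho'\circ\sigma$, a morphism of $\mathcal C$.

By (F1), an element of $\mathscr C^+(\nu)$ is an element of $\mathscr C^+(\rho\circ\sigma)$, together with a tag if it contains an event displayed to $\checkmark$. Flip the tag exactly when that event is $s$. This is an order-automorphism, because two comparable tagged configurations contain the same such event. It also preserves displays.

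By (F4) it comes from an automorphism $f$ of $\nu$, which lies in $\mathcal C$ by local fullness. By Step 2, $f$ exchanges the two tagged copies of $z$ and fixes all other witnesses.

*Step 4: comparing two tests.* By Lemma 5.1, some probe $d$ on $D$ blocks $z$. Consider $\tau_d,\tau_j:D\to C_D$. All symmetries of $D$ and $C_D$ are trivial. So for $e\in\{d,j\}$, Lemma 5.5 identifies $\|\tau_e\circ\nu\|$ with the set of witnesses of $\nu$ not blocked by $e$. By (F2), $\|\tau_e\circ f\|$ acts on this set as $f$ does. Hence
$$\|\tau_d\circ f\|=\mathrm{id},\qquad\|\tau_j\circ f\|\ne\mathrm{id}.$$

Both $\tau_e\circ f$ are 2-cells of $\mathbf{Wis}_!$ by Lemma 5.5, so $\|\tau_e\circ f\|=F(\tau_e\circ f)$. By naturality of the compositor of $F$, this is conjugate to $\|\tau_e\|\circ Ff$. Finally $\|\tau_d\|\cong\|\tau_j\|$ by Lemma 5.4(3). So $\|\tau_d\circ f\|$ and $\|\tau_j\circ f\|$ are conjugate, a contradiction. ∎

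## 6. Some Consequences at Simple Types

Let $o$ be the strict board with one move, whose nonempty configuration has payoff $0$. The **simple types** are generated from $o$ by finite products and arrows. Their nonempty configurations all have payoff $0$, so every morphism between them is winning.

A simple type is **pure** if it uses only arrows. A nonempty configuration of a pure type is a tree whose non-root nodes carry an argument position and a copy index. Symmetries are the tree isomorphisms that preserve positions. Positive symmetries also preserve the copy indices of negative moves.

### 6.1. Testing with $\lambda$-terms

Let $M$ be a $\beta$-normal, $\eta$-long term. An **expansion** of $M$ is obtained from its syntax tree by keeping each argument any finite number of times, possibly zero, and expanding each copy independently.

We use the standard description of $[\![M]\!]$: every expansion gives a witness, with a negative event for each block of abstractions and a positive event for each head variable. The causal order is that of the expansion, and the parent of a variable is its binder. This follows from (F1) by induction on $M$; see [TO16, BCV23] for this correspondence with resource terms.

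**Theorem 6.1.** *Let $\mathcal C$ be any cartesian closed sub-bicategory of $\mathbf{Neg}_!$ whose objects are the simple types. The compositors $\gamma_{\sigma,\tau}$ are invertible for all $\sigma,\tau$ in $\mathcal C$ if and only if $\mathcal C\subseteq\mathbf{Sch}_!$.*

*Proof.* One direction is Theorem 4.4. For the other, every simple type is equivalent to a product of pure types, through morphisms built from the cartesian closed structure. As in Theorem 5.6, it therefore suffices to consider $\sigma:\top\to B$ with $B$ pure.

Suppose $\sigma$ has an unschedulable witness $x$. Let $w=r(x)$, with root $a_0$, and let $d$ be a probe blocking $x$. We construct a term that deadlocks with $x$.

For each $a\in w^-$ and each argument position $i$ of $a$, take fresh variables $\vec v_{a,i}$, one for each argument of the type at that position. Let $v_{a_0}$ be a variable of type $B$. If $a$ is in position $k$ under $j(a)$, and $j(a)$ is in position $i$ under $a'$, let $v_a$ be the $k$-th variable of $\vec v_{a',i}$.

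Take variables $c:o\to o\to o$ and $e:o$, and abbreviate $c\,N_1(\cdots(c\,N_m\,e))$ to $[N_1,\dots,N_m]$. By recursion from the leaves of $w_d$, define
$$N_a=v_a\,L_{a,1}\cdots L_{a,n},\qquad L_{a,i}=\lambda\vec v_{a,i}.\,[\,N_b\mid d(b)\text{ is a child of $a$ in position $i$}\,],$$
where $n$ is the arity of $a$. Each $v_a$ is in scope, because $j(a)$ is an ancestor of $a$ in $w_d$. Let $M=\lambda c\,e.\,N_{a_0}$. Its only free variable is $v_{a_0}$, and $[\![M]\!]$ lies in $\mathcal C$.

Expand $M$ as follows. At $N_a$, keep one copy of $L_{a,i}$ for each child $p$ of $a$ in position $i$. In the copy for $p$, keep the spine of the list, keep $N_b$ once if $d(b)=p$, and discard the other entries. The resulting witness has left display symmetric to $(w)$, and its order contains every edge $d(a)\to a$. Its interaction with $x$ has a cycle. By Proposition 4.1, $\gamma_{\sigma,[\![M]\!]}$ is not invertible. ∎

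### 6.2. A species that no visible strategy produces

Since the collapse erases causal order, enlarging its domain might have left its image unchanged. But thinness lets stabilizers record some dependencies, and we use this to separate the two images. Let
$$N=(o\to o)\to o\to o,\qquad K=(N\to N\to o)\to(N\to N\to o)\to o.$$

**Theorem 6.2.** *There is $\zeta:\top\to K$ in $\mathbf{Sch}_!$ such that $\|\zeta\|$ has no natural transformation to the species of any visible strategy. In particular, the essential image of $\mathbf{Sch}_!$ strictly contains that of $\mathbf{Wis}_!$.*

*Proof.* Name the moves of $K$ by their positions. The root has arguments $f,g$. Those of $f$ are $n_1,n_3$, and those of $g$ are $n_2,n_4$. Each $n_k$ has arguments $s_k:o\to o$ and $p_k:o$, and the argument of $s_k$ is $m_k$.

*The strategy.* After the root, $\zeta$ plays $f$ and $g$ in parallel. For $k\le3$, it answers each copy of $n_k$ with $s_k$. All these positive moves have index $0$. For each copy of $m_k$ and each copy of $n_{k+1}$, it has an event $p_{k+1}$ covering both. This event is displayed under that copy of $n_{k+1}$, with the index of that copy of $m_k$. Negative events are those required by receptivity. Conflict is generated by the pairs of positive events whose histories contain different copies of the same $n_k$. This makes the display injective on configurations.

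The symmetries are the order-isomorphisms that preserve names. Such an isomorphism extends along a negative event by choosing a fresh copy. It extends uniquely along a positive event, since that event is determined by its name and its immediate predecessors. If the display of a symmetry is positive, it preserves the indices of negative events, so the symmetry is the identity by induction on the order. Thus $\zeta$ is a thin strategy.

*It is schedulable.* A witness contains at most one copy of each $n_k$. Take a knot as in Lemma 3.2, with positive $u_i$. Copies of $m_k$ have no positive descendants, so each $a_i$ is the later member of $\{n_1,n_3\}$ or of $\{n_2,n_4\}$. The knot has length at most two.

A positive event above $n_k$ descends from $n_k$ or $n_{k+1}$, which excludes length one. Length two would require $k$ odd and $k'$ even, with $n_{k+1}$ the other sibling of $n_{k'}$, and $n_{k'+1}$ the other sibling of $n_k$. The second condition forces $k'=2$ and $k=1$, and then the first fails.

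*Its species records dependencies.* Let $x$ be a witness with one copy of each $n_k$ and, for $k\le3$, two copies of $m_k$ with their two events $p_{k+1}$. Let $w=r(x)$. Let $h_k$ be the symmetry of $w$ that swaps the two $m_k$ and the two $p_{k+1}$. It lifts to $x$, so it fixes $[x]$.

Suppose $\|\zeta\|$ maps to $\|\sigma\|$, with $\sigma$ visible. The image of $[x]$ is represented by a witness $x'$ and a symmetry $r(x')\cong w$, which we use to name the events of $x'$. This image is fixed by each $h_k$, so each $h_k$ is a symmetry of $x'$.

Let $p$ be a copy of $p_{k+1}$ in $x'$. The other copy is a positive leaf, so it is not below $p$. If neither copy of $m_k$ were below $p$, then $h_k$ restricted to $[p]$ would move only $p$. Its display would be positive by (G2), contradicting thinness. Hence in $x'$ we have
$$n_1<p_2,\qquad n_2<p_3,\qquad n_3<p_4.$$

*These contradict visibility.* By (2.3), each $n_k$ is comparable with $n_{k+1}$. By (2.2), $f$ and $g$ are then comparable. If $f<g$, we must have $n_1<n_2$, so $n_1<p_3$, and (2.3) makes the siblings $n_1,n_3$ comparable. If $g<f$, we must have $n_2<n_3$, so $n_2<p_4$, and the siblings $n_2,n_4$ are comparable. Both are impossible. ∎

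### 6.3. The complexity of the criterion

Visibility of a causal tree can be checked in polynomial time, by reachability in its Hasse diagram. Schedulability behaves instead like correctness in pomset logic, which is coNP-complete [Ngu19]. Our proof uses the reduction to paths avoiding forbidden pairs from [GMO76].

**Theorem 6.3.** *Schedulability of causal trees is coNP-complete, already on configurations of the type $((o\to o)\to o)\to o$.*

*Proof.* A schedule with a knot certifies failure. For hardness, take a propositional formula with clauses $c_i$, for $i\in\mathbb Z/m$.

Build a directed graph with vertices $v_i$. For each occurrence of a literal in $c_i$, add a path from $v_i$ to $v_{i+1}$ with fresh inner vertices. This path has one arc for each occurrence of the opposite literal, and one more. Pair the two arcs belonging to each pair of opposite occurrences, and pair every remaining arc with a new isolated arc. The formula is satisfiable exactly when some nonempty closed walk uses at most one arc from each pair.

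Now form a tree whose root has one child for each pair $\{e,\bar e\}$. This child has two children $n_e,n_{\bar e}$, and each $n_{\bar e}$ has a single child $p_e$. This tree is a configuration of the stated type. Add $n_e<p_{e'}$ whenever $e'$ starts where $e$ ends. The $p_e$ remain maximal, so we obtain a causal tree.

A schedule selects one arc $e$ from each pair, namely the one with $p_e\lhd_\pi n_e$. A knot with positive $u_i$ has $a_i=n_{e_i}$ and $u_i=p_{e_{i+1}}$, with all $e_i$ selected. In particular $e_i\neq\bar e_{i+1}$, so $n_{e_i}\le p_{e_{i+1}}$ holds exactly when the two arcs are consecutive. Such knots are therefore the closed walks of selected arcs. By Lemma 3.2, the tree is schedulable exactly when the formula is unsatisfiable. ∎

## 7. Conclusion

Among cartesian closed classes of negative thin strategies on strict boards, the collapse of [COP25] has a greatest domain. It consists of the winning strategies whose witnesses tolerate every schedule of Opponent. This domain yields new species already at simple types, and unless P = NP its condition on witnesses has no polynomial-time equivalent.

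Our arguments use the fact that arenas are alternating forests, so that each branching belongs to one player. We have not treated games based on more general event structures. It would also be interesting to find a concurrent language whose programs define the schedulable strategies.
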